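\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\QED}{\hfill\rule{0.4em}{2ex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{{\normalsize\bf #1}}
\newenvironment{statement}[1]
  {\par\medskip\noindent{\bf #1}\ \it}{\par\medskip}
\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF GLOBAL EXISTENCE\\
FOR WAVE MAPS WITH TORSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The global existence theorems of Anco and Isenberg for translation
invariant and equivariant wave maps with torsion in 2+1 dimensions
are derived from a single estimate:
the energy flux bounds the length of the image of every null segment.
The argument applies to any complete target with a one-parameter
symmetry group and needs no support condition on the data.
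For Lie group targets, an explicit solution shows that the constant in
the smallness condition on the coupling cannot be improved in general.
\end{abstract}

\section{\head{INTRODUCTION}}

Wave maps, known in physics as nonlinear sigma models,
are the Lorentzian counterpart of harmonic maps.
On 1+1 dimensional Minkowski space, smooth data with values in a
complete Riemannian manifold always produce a global smooth solution
\cite{Gu,LS,GV,Shatah}.
Behind this lies an identity of Pohlmeyer \cite{Pohlmeyer}:
the norm of each null derivative of the map is constant
along the other family of null lines.
Anco and Isenberg \cite{AI} proved global existence for the translation
symmetric solutions of a 2+1 dimensional model with torsion,
where this identity in general fails.
We give a short proof of their theorems.

The model is specified by a Riemannian manifold $(N,g)$,
a two-form $p$ on $N$, a constant one-form $v$ on Minkowski space
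$M^{2+1}$, and a coupling constant $\lambda$.
Write $\ip{\cdot}{\cdot}$ for $g$, and define the torsion $Q$ by
\begin{equation}
\ip{Q(U,V)}{W}=\tfrac12\,dp(U,V,W).
\label{Q}
\end{equation}
Thus $Q(U,V)$ is skew in $U,V$ and orthogonal to both.
A map $\psi:M^{2+1}\to N$ is a wave map with torsion if
\begin{equation}
\eta^{\mu\nu}D_\mu\partial_\nu\psi
+\lambda\epsilon^{\mu\nu\sigma}v_\sigma
Q(\partial_\mu\psi,\partial_\nu\psi)=0 ,
\label{wavemap}
\end{equation}
where $D$ is the pull-back of the Levi-Civita connection $\nabla$ of $g$.
We take $\eta=-dt^2+dx^2+dy^2$ and $\epsilon^{txy}=1$.
The opposite sign for $\epsilon$ amounts to replacing
$\lambda$ by $-\lambda$.

Let $\Theta_y$ be a one-parameter group of isometries of $N$
preserving $p$, and let $X$ be its generator.
We call $\psi$ {\it translation equivariant} if
\begin{equation}
\psi(x,y,t)=\Theta_y(\phi(x,t)).
\label{ansatz}
\end{equation}
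All four reductions in \cite{AI} have this form.
Invariant maps are the case $X=0$.
The left, right and conjugate equivariant maps into a Lie group arise from
\begin{equation}
\Theta_y(h)=\exp(yL)\,h\,\exp(yR),
\label{action}
\end{equation}
with $R=0$, with $L=0$, and with general Lie algebra elements $L,R$,
respectively.

In \cite{AI} the invariant case is handled by a wave equation for the
energy density together with higher order energies.
The equivariant cases are converted to systems for frame fields.
These are estimated in four stages: an $L^2$ bound,
a pointwise bound on one component,
a coupled Gronwall argument for the other two,
and light cone estimates for derivative stress-energy tensors.

We use the same conserved energy as \cite{AI},
but read off its flux through the sides of a backward light cone,
a standard device for wave equations \cite{SS}.
The flux bounds the length of the image of each side.
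This confines $\phi$ to a compact set.
It also bounds the first derivatives of $\phi$,
because the failure of Pohlmeyer's identity along a null segment
is controlled by the speed of $\phi$ along that same segment.
The skew-symmetry responsible for this appears in frame form in
\cite[Section 4]{AI}, and for $X=0$ our derivative bound
is the classical one.
Integrals of null derivatives also underlie the $L^1$ theory of
Keel and Tao \cite{KT} and its extension to forced wave maps into
compact targets \cite{BJR}.
Existence results for 1+1 dimensional wave maps coupled to a scalar
and a two-form potential, a class which includes our reduced equation
when $v_t=v_x=0$, are given by Branding \cite{Branding}.

In Section 2 we prove global existence for all reductions at once.
In Section 3 we specialize to Lie groups and translate the result into
frame fields. Section 4 contains some closing comments.
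The classical local existence theorem is proved in the appendix.
No result of \cite{AI} is used.

\section{\head{GLOBAL EXISTENCE FOR INVARIANT AND\\
EQUIVARIANT WAVE MAPS}}

For a map (\ref{ansatz}) we have $\partial_y\psi=X$ and
$D_y\partial_y\psi=\nabla_XX$.
Since $\Theta_y$ preserves $g$ and $p$, equation (\ref{wavemap})
holds everywhere as soon as it holds at $y=0$.
It is therefore equivalent to
\begin{equation}
D_t\phi_t-D_x\phi_x=\nabla_XX
+2\lambda\big(v_yQ(\phi_t,\phi_x)+v_tQ(\phi_x,X)+v_xQ(X,\phi_t)\big),
\label{reduced}
\end{equation}
where $\phi_t=\partial_t\phi$ and $\phi_x=\partial_x\phi$.
Initial data on $\Sigma=\R$ or $S^1$ consist of a map
$\hat\phi:\Sigma\to N$ and a vector field $\hat\theta$ along it,
and we require
\begin{equation}
\phi(x,0)=\hat\phi(x),\qquad \phi_t(x,0)=\hat\theta(x).
\label{data}
\end{equation}
The torsion enters the energy through the one-form
$A:=\lambda v_t\,p(X,\cdot)$ on $N$.

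\begin{statement}{Theorem 1.}
Let $(N,g)$ be complete, and suppose there are constants
$0\le\kappa<1$ and $c\ge0$ such that
\begin{equation}
|A|^2\le\kappa^2\big(|X|^2+c\big)\quad\mbox{on }N.
\label{small}
\end{equation}
Then for all smooth initial data the Cauchy problem
(\ref{reduced}), (\ref{data}) has a unique smooth solution
on $\Sigma\times\R$.
\end{statement}

Condition (\ref{small}) holds for every $\lambda$ if $X=0$,
if $v_t=0$, or if $N$ is compact.
The case $X=0$, in which $v_t$ and $v_x$ drop out of (\ref{reduced}),
is Theorem 1 of \cite{AI}.

\medskip\noindent{\bf Remark 1:}
Completeness is left unstated in \cite{AI}, but it cannot be omitted.
Let $N$ be the open Euclidean unit ball, $X=0$, $\hat\phi=0$,
and let $\hat\theta$ be a bump function times a fixed unit vector.
Then $\phi$ solves the linear wave equation,
and it leaves $N$ if the bump has integral greater than $2$.

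\medskip\noindent{\bf Proof of Theorem 1:}
It suffices to treat $\Sigma=\R$,
since by uniqueness periodic data give periodic solutions.
For a compact interval $I$ let
\[
\Delta(I,\tau)=\{(x,t):\ 0\le t\le\tau,\ [x-t,x+t]\subset I\}.
\]
Fix $I=[-r,r]$, and let $\phi$ be a smooth solution on $\Delta(I,\tau)$.
In Steps 1 and 2 we bound $\phi$ and its first derivatives
independently of $\tau$.
Put $\partial_\pm=\partial_t\pm\partial_x$ and $\phi_\pm=\partial_\pm\phi$.
Any point $P=(x_0,t_0)$ of $\Delta(I,\tau)$ is joined to the initial line
by the two null segments
\[
\gamma_\pm(s)=(x_0\mp(t_0-s),\,s),\qquad 0\le s\le t_0\le r,
\]
whose tangent vectors are $\partial_\pm$.

\subsubsection*{Step 1: Bounded Lengths}

Take the inner product of (\ref{reduced}) with $\phi_t$.
The $v_x$ and $v_y$ terms vanish by (\ref{Q}).
Killing's equation gives
$\ip{\nabla_XX}{\phi_t}=-\frac12\partial_t|X|^2$.
Since ${\cal L}_Xp=0$, Cartan's formula gives
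$dA=-\lambda v_t\,dp(X,\cdot,\cdot)$, so the $v_t$ term equals
\[
\lambda v_t\,dp(X,\phi_t,\phi_x)=-dA(\phi_t,\phi_x)
=\partial_x\big(A(\phi_t)\big)-\partial_t\big(A(\phi_x)\big).
\]
The left side is
$\frac12\partial_t(|\phi_t|^2+|\phi_x|^2)-\partial_x\ip{\phi_t}{\phi_x}$.
Hence $\partial_te=\partial_xm$, where
\[
e=\tfrac12\big(|\phi_t|^2+|\phi_x|^2+|X|^2+c\big)+A(\phi_x),\qquad
m=\ip{\phi_t}{\phi_x}+A(\phi_t).
\]
By (\ref{small}) we have
$|A(\phi_\pm)|\le\frac12\kappa^2|\phi_\pm|^2+\frac12(|X|^2+c)$,
and therefore
\begin{equation}
e\pm m=\tfrac12|\phi_\pm|^2+\tfrac12\big(|X|^2+c\big)\pm A(\phi_\pm)
\ \ge\ \tfrac12(1-\kappa^2)|\phi_\pm|^2 .
\label{positive}
\end{equation}
In particular $e\ge0$.
Integrating $\partial_te=\partial_xm$ over the triangle with sides
$\gamma_\pm$ yields
\[
\int_{\gamma_+}(e+m)\,ds+\int_{\gamma_-}(e-m)\,ds
=\int_{x_0-t_0}^{x_0+t_0}e(x,0)\,dx
\le{\cal E}:=\int_Ie(x,0)\,dx .
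\]
By (\ref{positive}) and the Cauchy--Schwarz inequality,
\begin{equation}
\int_{\gamma_\pm}|\phi_\pm|\,ds\ \le\
\ell:=\Big(\frac{2r{\cal E}}{1-\kappa^2}\Big)^{1/2}.
\label{length}
\end{equation}
The left side is the length of the curve $\phi\circ\gamma_\pm$.
So $\phi(P)$ lies in the set $K$ of points within distance $\ell$
of $\hat\phi(I)$, which is compact because $N$ is complete.

\subsubsection*{Step 2: Bounded First Derivatives}

Since $D_t\phi_x=D_x\phi_t$, both $D_-\phi_+$ and $D_+\phi_-$
equal the left side of (\ref{reduced}).
In terms of $\phi_\pm$, that equation reads
\[
D_\mp\phi_\pm=\nabla_XX+\lambda\big(v_yQ(\phi_-,\phi_+)
+(v_x-v_t)Q(X,\phi_+)+(v_x+v_t)Q(X,\phi_-)\big).
\]
Take the inner product with $\phi_\pm$.
By (\ref{Q}), each term in which $\phi_\pm$ is an argument of $Q$
disappears, leaving
\[
\tfrac12\,\partial_\mp|\phi_\pm|^2
=\ip{\nabla_XX+\lambda(v_x\pm v_t)Q(X,\phi_\mp)}{\phi_\pm}.
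\]
As $\nabla_XX$, $X$ and $Q$ are bounded on $K$,
there is a constant $k$, independent of $\tau$, with
\[
\partial_\mp\sqrt{1+|\phi_\pm|^2}\ \le\ k\,(1+|\phi_\mp|).
\]
Integrating along $\gamma_\mp$ and using (\ref{length}) again, we obtain
\begin{equation}
|\phi_\pm(P)|\ \le\ \max_I\sqrt{1+|\hat\theta\pm\hat\phi'|^2}+k(r+\ell).
\label{gradient}
\end{equation}

\subsubsection*{Step 3: Continuation}

By Proposition A in the appendix, solutions are unique
and exist for a time $\delta>0$ which depends only on
a compact set containing the values of $\phi$
and a bound on its first derivatives.
By Steps 1 and 2, one $\delta$ serves for the data at $t=0$
and for the data at the top of every $\Delta(I,\tau)$
on which the solution exists.
Successive pieces join smoothly, because (\ref{reduced}) determines
all time derivatives from the Cauchy data.
After finitely many steps the solution fills the triangle $\Delta(I,r)$.

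The solutions for different $r$ agree by uniqueness,
and together they cover $t\ge0$.
The reflection $t\to-t$ changes only the signs of $v_x$ and $v_y$
in (\ref{reduced}), so the same argument covers $t\le0$. \QED

\section{\head{LIE GROUP TARGETS AND\\ THE FRAME FIELD EQUATIONS}}

Now let $N=G$ be a Lie group with Lie algebra $\mathfrak g$.
Following \cite{AI}, we take $g$ and $p$ to be left-invariant,
and also invariant under the adjoint action of $\exp(yR)$
for a fixed $R\in\mathfrak g$.
The second requirement is empty if $R=0$.
Let $\|p\|$ be the maximum of $p(U,V)$ over unit vectors $U,V$.
The smallness assumption of \cite[Section 4]{AI} is that the quadratic form
$|E|^2+|H|^2+2\lambda v_t\,p(H,E)$ on $\mathfrak g\times\mathfrak g$
be positive definite, that is,
\begin{equation}
|\lambda v_t|\,\|p\|<1 .
\label{Liesmall}
\end{equation}

\begin{statement}{Theorem 2.}
Suppose that (\ref{Liesmall}) holds or that $G$ is compact.
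Then for every $L\in\mathfrak g$ and all smooth data (\ref{data})
there is a unique global smooth wave map with torsion of the form
$\psi=\exp(yL)\,\phi(x,t)\exp(yR)$.
\end{statement}

\noindent{\bf Proof:}
A left-invariant metric is complete,
and the action (\ref{action}) preserves $g$ and $p$.
Since $|A|\le|\lambda v_t|\,\|p\|\,|X|$, either hypothesis implies
(\ref{small}), and Theorem 1 applies. \QED

\medskip
This contains Theorems 3 and 5 of \cite{AI}.
Theorems 2 and 4 of that paper concern the frame fields
$\psi^{-1}\partial_\mu\psi$, whose $x,y,t$ components at $y=0$ are
\begin{equation}
E=\phi^{-1}\phi_x,\qquad H=\Ad_{\phi^{-1}}L+R,\qquad B=\phi^{-1}\phi_t .
\label{frames}
\end{equation}
Define $C:\mathfrak g\to\mathfrak g$ by $\ip{C(U)}{W}=\ip{[W,U]}{U}$.
By Koszul's formula, $\nabla_UU=C(U)$ for left-invariant fields $U$.
Also $\psi^{-1}\partial_y\psi=\Ad_{\exp(-yR)}H$,
whose $y$ derivative at $y=0$ is $[H,R]$.
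Left translation to the identity therefore takes
$D_t\phi_t$, $D_x\phi_x$ and $\nabla_XX$ to
$\partial_tB+C(B)$, $\partial_xE+C(E)$ and $[H,R]+C(H)$.
The frame field equations are
\begin{align}
\partial_xH&=-[E,H-R],\qquad \partial_tH=-[B,H-R],\label{Heq}\\
\partial_tE&=\partial_xB-[B,E],\label{Eeq}\\
\partial_tB&=\partial_xE+[H,R]-C(B)+C(E)+C(H)\nonumber\\
&\qquad+2\lambda\big(v_yQ(B,E)+v_tQ(E,H)+v_xQ(H,B)\big).\label{Beq}
\end{align}
Here (\ref{Heq}) and (\ref{Eeq}) are identities for the fields
(\ref{frames}), and (\ref{Beq}) is (\ref{reduced}).%
\footnote{The reduced systems printed in \cite{AI} have $-\lambda$
in place of $2\lambda$, which is a rescaling of the coupling.
In Section 5 there, the term $[H,R]$ is printed with the opposite sign.
This is a misprint: the sign in (\ref{Beq}) is the one which results from
the wave map equation, and the one for which the energy used there
is conserved.}

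\begin{statement}{Theorem 3.}
Suppose that (\ref{Liesmall}) holds or that $G$ is compact.
Let $\hat E,\hat H,\hat B:\Sigma\to\mathfrak g$ be smooth and satisfy
the constraint $\hat H'=-[\hat E,\hat H-R]$.
Then (\ref{Heq}) to (\ref{Beq}) have a unique smooth solution
on $\Sigma\times\R$ with these initial values.
\end{statement}

\noindent{\bf Proof:}
As before we may take $\Sigma=\R$.
Solve $\hat\phi^{-1}\hat\phi'=\hat E$ with $\hat\phi(0)=1$,
and put $\hat\theta=\hat\phi\hat B$.
The constraint says that $L:=\Ad_{\hat\phi}(\hat H-R)$ is constant.
Theorem 2, with this $L$, gives a global map $\phi$,
and (\ref{frames}) is the required solution.

Conversely, take any solution with the given initial values.
Equation (\ref{Eeq}) is the integrability condition for
$\phi^{-1}d\phi=E\,dx+B\,dt$, so there is such a map $\phi$
with $\phi(0,0)=1$.
By (\ref{Heq}), $\Ad_\phi(H-R)$ is constant, and hence equal to $L$.
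By (\ref{Beq}), $\phi$ solves (\ref{reduced}) with data
$\hat\phi,\hat\theta$.
So $\phi$ is the map found above. \QED

\medskip\noindent{\bf Remark 2:}
The constant $1$ in (\ref{Liesmall}) cannot be increased.
Let $G=\R^3$ with the product
$(a,b,z)(a',b',z')=(a+e^{-z}a',\,b+e^{-z}b',\,z+z')$
and the left-invariant tensors
\[
g=dz^2+e^{2z}(da^2+db^2),\qquad p=e^{2z}\,da\wedge db .
\]
This is hyperbolic space, and $\|p\|=1$.
Take $v_x=v_y=0$ and the left equivariant map $\psi=(x,y,z(t))$,
for which $X=\partial_b$.
Since $\nabla_{\partial_a}\partial_a=\nabla_{\partial_b}\partial_b
=-e^{2z}\partial_z$ and $Q(\partial_a,\partial_b)=e^{2z}\partial_z$,
equation (\ref{reduced}) becomes
\[
\ddot z=2(\lambda v_t-1)\,e^{2z}.
\]
If $\lambda v_t>1$, then $z=-\log(1-\omega t)$ with
$\omega=\sqrt{2(\lambda v_t-1)}$ is a solution which blows up at
$t=1/\omega$.
Its frame fields do not depend on $x$, so they give a singular solution
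of (\ref{Heq}) to (\ref{Beq}) on $\Sigma=S^1$.
By uniqueness on triangles, the blow-up persists if $\hat\phi$ and
$\hat\theta$ are cut off outside $|x|\le1/\omega$.

A footnote in \cite{AI} offers $|\lambda|\le(|v_t||p|)^{-1/2}$
as a sufficient condition for positivity of the energy.
For large $v_t$ this allows $\lambda v_t>1$ in the example,
so the smallness hypothesis has to be read as the positivity condition
(\ref{Liesmall}) itself.

\section{\head{CONCLUDING REMARKS}}

The whole a priori estimate consists of the length bound (\ref{length}),
used once for $\phi$ and once for its first derivatives.
It involves no frames, Gronwall argument, Sobolev inequality
or higher order energy,
and it does not distinguish between the four reductions
or between the line and the circle.

The conclusions are also somewhat stronger than those of \cite{AI}.
Equivariant maps need not take values in a Lie group,
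compact targets allow any coupling,
and the data need not have compact support.
The last point matters for frame fields on $\Sigma=\R$ with $R=0$.
There the constraint is a homogeneous linear equation for $\hat H$,
so compact support forces $\hat H=0$, and the map is then
translation invariant.
We have not decided the borderline case $|\lambda v_t|\,\|p\|=1$
for noncompact groups, which also lies outside the hypotheses of \cite{AI}.

\section*{\head{APPENDIX}}

The following result is classical.
It uses only the fact that (\ref{reduced}) is a semilinear wave equation.
For a similar construction on small characteristic triangles,
see \cite{Muller}.

\begin{statement}{Proposition A.}
\begin{enumerate}
\item Two smooth solutions of (\ref{reduced}) on $\Delta(I,\tau)$
with the same initial data coincide.
\item For every compact $K\subset N$ and every $\mu>0$
there is $\delta>0$ with the following property.
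Smooth data on any compact interval $I$ with $\hat\phi(I)\subset K$
and $|\hat\phi'|+|\hat\theta|\le\mu$
have a smooth solution on $\Delta(I,\delta)$.
\end{enumerate}
\end{statement}

In a chart, (\ref{reduced}) has the form $\phi_{tt}-\phi_{xx}=f(u)$,
where $u=(\phi,\phi_t,\phi_x)$ and $f$ is smooth.
Let $|u|$ be the largest Euclidean norm of the three entries.
D'Alembert's formula and its first derivatives give
\begin{equation}
u=u_0+Jf(u),
\label{integral}
\end{equation}
where $u_0$ comes from the free wave with the same data.
The linear operator $J$ commutes with $\partial_x$, and for $t\le1$
it satisfies $|Jh(x,t)|\le t\sup|h|$,
the supremum being taken over the backward triangle with apex $(x,t)$.

\medskip\noindent{\bf Proof of 1:}
Suppose the two solutions have the same Cauchy data at time $s$.
By compactness, on every sufficiently small triangle based on $t=s$
both take values in one chart and solve the same equation (\ref{integral}),
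with a uniform Lipschitz constant for $f$.
On such a triangle the supremum of their difference is at most
half of itself, so it vanishes.
Thus agreement up to time $s$ extends a little beyond $s$.
It also passes to limits in $s$, and so it holds on all of $\Delta(I,\tau)$.

\medskip\noindent{\bf Proof of 2:}
By part 1, solutions over overlapping subintervals fit together,
so we may assume that $I$ has length at most $4\delta$.
Cover $K$ by the unit balls of finitely many charts,
each defined on a ball of radius $4$.
For small $\delta$, the set $\hat\phi(I)$ lies in the ball of radius $2$
of one of these charts,
and there $\hat\phi'$ and $\hat\theta$ have Euclidean norm at most
some $\mu'$ depending only on $K$ and $\mu$.
Multiply $f$ by a fixed cutoff, so that it has compact support
and is unchanged where $|\phi|\le3$ and $|\phi_t|,|\phi_x|\le2\mu'+1$.
Extend the data to smooth compactly supported functions on $\R$.
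Require further that
\[
\delta\le1,\qquad \delta\sup|f'|\le\tfrac12,\qquad
\delta\,(\mu'+\sup|f|)\le1 .
\]
These conditions depend only on $K$ and $\mu$.
The iteration $u_{j+1}=u_0+Jf(u_j)$ is then a contraction
in the supremum norm on $\R\times[0,\delta]$.
Its limit $u$ satisfies $|u-u_0|\le\delta\sup|f|$,
so the cutoff has no effect on $\Delta(I,\delta)$.

For $n\ge1$, the derivative $\partial_x^nf(u_j)$ is the sum of
$f'(u_j)\partial_x^nu_j$ and terms containing only lower derivatives of $u_j$.
If those are bounded uniformly in $j$, then
\[
\sup|\partial_x^nu_{j+1}|\le k_n+\tfrac12\sup|\partial_x^nu_j|
\]
with $k_n$ independent of $j$.
By induction on $n$, every $x$ derivative of $u_j$
is bounded uniformly in $j$, and by interpolation it converges uniformly.
Hence $u$ has continuous $x$ derivatives of all orders.
By (\ref{integral}), $\phi$ is a $C^2$ solution,
and the equation then supplies all higher $t$ derivatives. \QED

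\end{document}
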